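\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\def\ket#1{| #1 \rangle}
\def\bra#1{\langle #1 |}
\def\N{\mathcal{N}}
\def\R{\mathcal{R}}
\def\E{\mathbb{E}}
\def\CN{\mathrm{CN}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\mmse{\operatorname{mmse}}

\begin{document}

\title{Trade-off Capacities of Thermal Amplifier Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trade-off between classical communication, quantum communication, and entanglement is known exactly for the quantum-limited amplifier, whose idler starts in the vacuum. Any thermal noise in the idler makes the channel non-degradable, and the known converse then fails. Here we extend the capacity theorem to amplifiers of arbitrary gain with a small but nonzero number $N_B$ of thermal photons. First, we prove a minimum output-entropy theorem for the complementary channel: for any number of modes, thermal inputs minimize the entropy of the environment at a given entropy of the receiver, once their photon number exceeds an explicit threshold of order $N_B$. Second, we deduce the exact triple trade-off capacity region wherever the sum of the quantum and entanglement rates exceeds a threshold of order $N_B$. Third, we determine the rest of the region to within $O(N_B^2\ln(1/N_B))$, uniformly in the input energy, and we show that the formula for the quantum-limited amplifier has no literal extension to that part.
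\end{abstract}

\maketitle

\section{Introduction}

A classical channel is described by a single capacity \cite{Shannon}. A quantum channel can carry classical bits and qubits at the same time, and it can generate or consume entanglement while doing so. The net rates $(C,Q,E)$ that can be achieved together form its triple trade-off capacity region \cite{DS05,WH12}. The general formula for this region involves an optimization over arbitrarily many channel uses, and it has been evaluated for few channels.

Amplifiers are among the basic noise processes of optical and microwave communication. Wilde, Hayden, and Guha found achievable trade-off regions for bosonic channels by displacing two-mode squeezed states \cite{WHG12}. Qi and Wilde proved that this strategy is optimal for the quantum-limited amplifier \cite{QW17}. Their converse needs the channel to be a Hadamard channel, which makes the region single-letter, and it applies the minimum output-entropy theorem of \cite{PTG17} to the degrading channel. An amplifier at positive temperature is not a Hadamard channel and has no degrading channel. Ref.~\cite{QW17} left this case open.

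Two lines of work have advanced since then. The multi-mode minimum output-entropy theorem was proved for entanglement-breaking phase-insensitive Gaussian channels by De Palma \cite{DP19}, and for attenuators in a recent preprint on the entropy photon-number inequality \cite{EPnI}. Such theorems compare the receiver with the environment only when a degrading channel exists. Separately, Mele \textit{et al.}\ \cite{Mele}, Pirandola \cite{Pir26}, and Zhuang \cite{Zhuang} have determined the quantum capacity of non-degradable Gaussian channels at low noise. This fixes the end point of the trade-off at which no classical information is sent.

In this paper we determine the trade-off itself for thermal amplifiers of any gain at low noise. We show that displaced two-mode squeezed states are exactly optimal, against all codes, outside a small part of the region adjacent to purely classical communication. In that part we bound the region with an error that is of second order in the noise, up to a logarithm. Both results follow from a new multi-mode entropy inequality between the receiver and the environment, which takes the place of the missing degrading channel.

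The paper is organized as follows. Section~\ref{sec:moe} states the entropy inequality. Section~\ref{sec:trade} recalls the achievable region, proves the outer bound, and examines time sharing and the small-noise limit. Section~\ref{sec:discussion} compares the method with earlier ones, and Section~\ref{sec:conclusion} lists what remains open. The appendices contain the proof of the entropy inequality.

\section{Minimum output-entropy theorem}
\label{sec:moe}

Logarithms are natural and rates are in nats. A thermal state of mean photon number $x$ has entropy $g(x)=(x+1)\ln(x+1)-x\ln x$. The thermal amplifier $\N$ acts as
\begin{equation}
\hat b=\sqrt{\kappa}\,\hat a+\sqrt{\kappa-1}\,\hat e^\dagger ,
\end{equation}
where $\kappa>1$ and $\hat e$ is thermal with mean photon number $N_B>0$. Define
\begin{equation}
\mu=(\kappa-1)(N_B+1),\qquad \xi=\frac{\kappa-1}{\kappa}N_B,\qquad \eta=\frac1{1+\xi}=\frac{\kappa}{1+\mu}.
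\end{equation}
Then $\N$ is a pure-loss channel of transmissivity $\eta$ followed by a quantum-limited amplifier of gain $1+\mu$ \cite{CGH06}. The complementary channel $\N^c$ outputs the loss mode $\hat l$ of the first stage and the idler $\hat j$ of the second.

For a thermal input of mean photon number $N$, put
\begin{equation}
V=\eta N+1,\qquad u=(\sqrt\xi,\sqrt\mu)^T,\qquad P=(V-1)uu^T+\diag(0,\mu).
\end{equation}
The entries of $P$ are $P_{11}=\langle\hat l^\dagger\hat l\rangle$, $P_{22}=\langle\hat j^\dagger\hat j\rangle$, and $P_{12}=\langle\hat l\hat j\rangle$. The receiver, the environment \cite{HW01}, and the idler alone have entropies
\begin{equation}
h_B(N)=g(\kappa N+\mu),\qquad h_E(N)=g(n_1)+g(n_2),\qquad h_J(N)=g(\mu V),
\end{equation}
where
\begin{equation}
n_{1,2}=\tfrac12\Big[\sqrt{(P_{11}+P_{22}+1)^2-4P_{12}^2}-1\pm(P_{11}-P_{22})\Big].
\end{equation}
We write $r(N)=dh_E/d\ln V$. This slope is positive by \eqref{eq:r} below.

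Now let $\rho$ be any $n$-mode input. All inputs in this paper have finite mean energy. Let $Y\in\mathbb C^n$ be the outcome of heterodyne detection of $\N^{\otimes n}(\rho)$, divided by $\sqrt{1+\mu}$, and set
\begin{equation}
w(\rho)=\frac{h(Y)}{n}-\ln(\pi e),
\end{equation}
where $h$ is the differential entropy. A thermal input has $w=\ln V$. We will bound every conditional entropy in the capacity formula in terms of this one number.

Two of the bounds follow from known results. De Palma proved that the heterodyne outcome of any $n$-mode state of entropy $ng(x)$ has differential entropy at least $n\ln[\pi e(x+1)]$ \cite[Theorem~7]{DP18}. Applied at the output, this gives
\begin{equation}
H(\N^{\otimes n}(\rho))\le n\,g\big((1+\mu)e^{w(\rho)}-1\big).\label{eq:B}
\end{equation}
Moreover, $Y$ is distributed as $\sqrt\eta$ times the heterodyne outcome of $\rho$ plus independent complex Gaussian noise of variance $1-\eta$. De Palma's theorem at the input and the classical entropy power inequality therefore give $w(\rho)\ge0$ and
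\begin{equation}
H(\rho)\le n\,g\big((e^{w(\rho)}-1)/\eta\big).\label{eq:A}
\end{equation}

The bound for the environment requires a low-noise condition. Let
\begin{equation}
\Gamma(\xi,\mu,V)=\big[P+\diag(1,0)\big]\,\#\,\big[P+\diag(0,1)\big],
\end{equation}
where $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$ is the matrix geometric mean. For $\gamma\geq0$ define
\begin{equation}
\xi_\gamma=(1+\gamma)\xi,\qquad \mu_\gamma=\frac{\mu}{1+\gamma},\qquad V_\gamma=\frac{(1+\gamma)V}{1+\gamma V},\qquad u_\gamma=(\sqrt{\xi_\gamma},\sqrt{\mu_\gamma})^T .\label{eq:tilt}
\end{equation}
We call $N>0$ \emph{admissible} if there are $\gamma>0$, $s>0$, and $T\ge\max\{4s,\,2s+V_\gamma/(\mu V)\}$ such that
\begin{equation}
(V_\gamma+T)\,u_\gamma u_\gamma^T+\diag(\xi_\gamma/s,0)\le\Gamma(\xi_\gamma,\mu_\gamma,V_\gamma).\label{eq:adm}
\end{equation}
This is an inequality between $2\times2$ matrices. Proposition~\ref{prop:adm} gives a sufficient condition in closed form.

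\begin{theorem}\label{thm:moe}
If $N$ is admissible, then for every $n$ and every $n$-mode input $\rho$,
\begin{equation}
\frac1nH((\N^c)^{\otimes n}(\rho))\ge h_E(N)+r(N)\big[w(\rho)-\ln(\eta N+1)\big].\label{eq:E}
\end{equation}
Without any condition on the noise,
\begin{equation}
\frac1nH((\N^c)^{\otimes n}(\rho))\ge g\big(\mu e^{w(\rho)}\big).\label{eq:J}
\end{equation}
\end{theorem}

The proof is in Appendices~\ref{app:gauss}--\ref{app:loc}. Together, \eqref{eq:B} and \eqref{eq:E} show that for admissible $N$,
\begin{equation}
H(\N^{\otimes n}(\rho))\ge nh_B(N)\quad\Longrightarrow\quad H((\N^c)^{\otimes n}(\rho))\ge nh_E(N).
\end{equation}
Thus thermal inputs minimize the entropy of the environment at a given entropy of the receiver.

\begin{proposition}\label{prop:adm}
(a) If $N_0$ is admissible, so is every $N\ge N_0$.

(b) Let $L=1+1/\mu$ and
\begin{equation}
\delta=324\,(1+\mu)^2(2L^2+3)^2\,\xi .\label{eq:delta}
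\end{equation}
If $\delta<1$, then $N_0=\delta/[\eta(1-\delta)]$ is admissible.

(c) If $0<N<\xi\le1$, then \eqref{eq:E} fails for some input.
\end{proposition}

The proof is in Appendix~\ref{app:adm}. At fixed gain, parts (b) and (c) show that the threshold for \eqref{eq:E} is exactly of order $N_B$ as $N_B\to0$.

\section{Trading quantum and classical resources}
\label{sec:trade}

Let $C$, $Q$, and $E$ be the net rates of classical communication, quantum communication, and entanglement generation. A negative rate means that the resource is consumed. The sender may use on average $N_S$ photons per channel use. By \cite{WH12}, in the form given for bosonic channels in \cite[Proposition~1]{WHG12}, the capacity region $\mathcal C$ is the closure of the union of the regions
\begin{align}
n(C+2Q)&\le H(\N^{\otimes n}(\rho))+\sum_xp_X(x)\big[H(\rho_x)-H((\N^c)^{\otimes n}(\rho_x))\big],\nonumber\\
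n(Q+E)&\le\sum_xp_X(x)\big[H(\N^{\otimes n}(\rho_x))-H((\N^c)^{\otimes n}(\rho_x))\big],\nonumber\\
n(C+Q+E)&\le H(\N^{\otimes n}(\rho))-\sum_xp_X(x)H((\N^c)^{\otimes n}(\rho_x)).\label{eq:general}
\end{align}
The union is over all $n$ and all ensembles $\{p_X(x),\rho_x\}$ of $n$-mode states whose average $\rho$ has mean photon number at most $nN_S$.

\subsection{Achievable rate region}

Fix $N\in[0,N_S]$. The ensemble of \cite{WHG12} consists of a two-mode squeezed vacuum with $N$ photons in the transmitted mode, displaced by a circular Gaussian variable of variance $N_S-N$. Each $\rho_x$ is a displaced thermal state, and the average state is thermal with $N_S$ photons. Displacements do not change the entropies of the individual outputs. Hence the following region, denoted $\R(N)$, is achievable:
\begin{align}
C+2Q&\le g(N)+h_B(N_S)-h_E(N),\nonumber\\
Q+E&\le h_B(N)-h_E(N),\nonumber\\
C+Q+E&\le h_B(N_S)-h_E(N).\label{eq:R}
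\end{align}
Let $\mathcal G=\bigcup_{0\le N\le N_S}\R(N)$. The main theorem of \cite{QW17} states that $\mathcal C=\mathcal G$ when $N_B=0$.

\subsection{Outer bound for the capacity region}

\begin{theorem}\label{thm:main}
Consider a thermal amplifier with $\kappa>1$ and $N_B>0$. Let $N_0\le N_S$ be admissible, and put
\begin{equation}
q_0=h_B(N_0)-h_J(N_0),\qquad c_0=g(N_0)+h_B(N_S)-h_J(N_0).
\end{equation}

(i) A rate triple with $Q+E>q_0$ or $C+2Q>c_0$ is achievable if and only if it satisfies \eqref{eq:R} for some $N\in[N_0,N_S]$.

(ii) Every achievable triple $(C,Q,E)$ satisfies $(C,Q-\Delta,E)\in\mathcal G$, where $\Delta=g((1-\eta)N_0)$.
\end{theorem}

\begin{proof}
We first record how the thermal entropies depend on $w=\ln(\eta N+1)$. The derivatives of $g(N)$, $h_B(N)$, and $h_J(N)$ with respect to $w$ all have the form
\begin{equation}
(y+c)g'(y)=\int_0^1\frac{y+c}{y+t}\,dt ,
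\end{equation}
with $(y,c)$ equal to $(N,1/\eta)$, $(\kappa N+\mu,1)$, and $(\mu V,0)$, respectively. Hence $g(N)$ and $h_B(N)$ are concave in $w$ with slope at least one, while $h_J(N)$ is convex in $w$ with slope at most one.

Take any $n$ and any ensemble allowed in \eqref{eq:general}. Define $N$ by
\begin{equation}
\ln(\eta N+1)=\sum_xp_X(x)\,w(\rho_x).\label{eq:defN}
\end{equation}
If $\rho_x$ has $nN_x$ photons on average, then $0\le w(\rho_x)\le\ln(\eta N_x+1)$, because Gaussians maximize the differential entropy. Concavity of the logarithm gives $0\le N\le N_S$. We claim that
\begin{align}
H(\N^{\otimes n}(\rho))&\le nh_B(N_S),\label{eq:i1}\\
\sum_xp_X(x)H(\rho_x)&\le ng(N),\label{eq:i2}\\
\sum_xp_X(x)H(\N^{\otimes n}(\rho_x))&\le nh_B(N),\label{eq:i3}\\
\sum_xp_X(x)H((\N^c)^{\otimes n}(\rho_x))&\ge
\begin{cases}nh_E(N),&N\ge N_0,\\ nh_J(N),&N<N_0.\end{cases}\label{eq:i4}
\end{align}
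Inequality \eqref{eq:i1} holds because thermal states maximize the entropy at given energy. Inequalities \eqref{eq:i2} and \eqref{eq:i3} follow by averaging \eqref{eq:A} and \eqref{eq:B} and using concavity in $w$.

If $N\ge N_0$, then $N$ is admissible by Proposition~\ref{prop:adm}(a). We apply \eqref{eq:E}, with this same $N$, to every $\rho_x$. The term in brackets averages to zero by \eqref{eq:defN}, which gives the first case of \eqref{eq:i4}. The second case follows by averaging \eqref{eq:J} and using convexity in $w$.

Let $\R^+(N)$ be the region \eqref{eq:R} with $h_E$ replaced by $h_J$. We have shown that
\begin{equation}
\mathcal C\subseteq\bigcup_{N_0\le N\le N_S}\R(N)\ \cup\bigcup_{0\le N\le N_0}\R^+(N).\label{eq:outer}
\end{equation}
Taking the closure adds nothing on the right, since the bounds are continuous in $N$ and the intervals are compact.

By the comparison of slopes above, $h_B-h_J$ and $g-h_J$ increase with $N$. Every point of the second union in \eqref{eq:outer} therefore has $Q+E\le q_0$ and $C+2Q\le c_0$. Together with the achievability of $\R(N)$, this proves (i).

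For (ii), subadditivity gives $h_E(N)\le h_J(N)+g((1-\eta)N)$. The rate $Q$ has coefficient at least one in each line of \eqref{eq:R}. For $N\le N_0$, lowering $Q$ by $\Delta$ thus maps $\R^+(N)$ into $\R(N)$.
\end{proof}

\bigskip
The proof of (ii) also applies when $N_S<N_0$. Setting $E=0$ in (i) gives the trade-off between classical and quantum communication. A pair with $Q>q_0$ is achievable if and only if
\begin{equation}
Q\le h_B(N)-h_E(N),\qquad C+Q\le h_B(N_S)-h_E(N)
\end{equation}
for some $N\in[N_0,N_S]$. The first line of \eqref{eq:R} is redundant here because $h_B(N)-h_E(N)\le g(N)$.

\subsection{Comparison with time sharing and small $N_B$ limit}

The identity $\mathcal C=\mathcal G$ of \cite{QW17} does not survive thermal noise, so Theorem~\ref{thm:main}(i) must exclude something. Equation~\eqref{eq:r} shows that $r(N)\to\infty$ as $N\to0$. Therefore $h_B(N)-h_E(N)<0$ on some interval $0<N<N_1$, which also confirms that $\N$ is not degradable.

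Let $C_{\max}=h_B(N_S)-g(\mu)$ be the classical capacity \cite{GGCH14}, and suppose that $\mathcal G$ contains a point $(0,Q_1,0)$ with $Q_1>0$. Time sharing between this point and $(C_{\max},0,0)$ achieves $Q>0$ and $E=0$ with $C+Q$ arbitrarily close to $C_{\max}$. Within $\mathcal G$, however, $Q>0$ and $E=0$ force $N\ge N_1$, and then $C+Q\le h_B(N_S)-h_E(N_1)<C_{\max}$. Close to the classical end point, time sharing thus beats photon-number sharing. A related effect for the energy-constrained quantum capacity was found in \cite{NPJ20}.

The excluded part is small at low noise. Fix $\kappa$ and take $N_0=O(N_B)$ from Proposition~\ref{prop:adm}(b). Concavity and monotonicity of $g$ give
\begin{align}
q_0&\le N_0\ln(1+1/\mu)=O(N_B),\nonumber\\
c_0-C_{\max}&\le g(N_0)=O\big(N_B\ln(1/N_B)\big),\nonumber\\
\Delta&=O\big(N_B^2\ln(1/N_B)\big),
\end{align}
with constants independent of $N_S$. For example, $\kappa=2$ and $N_B=10^{-9}$ give $N_0<8\times10^{-5}$, $q_0<6\times10^{-5}$, and $\Delta<2\times10^{-12}$. For comparison, the thermal occupation at $1550$~nm and room temperature is about $4\times10^{-14}$.

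Condition \eqref{eq:adm} reaches higher noise than \eqref{eq:delta}. For $\kappa=2$ and $N_B=10^{-4}$, choose $V=2$, $\gamma=7/2$, $s=1/8$, and $T=13/16$. After rounding, \eqref{eq:adm} reads
\begin{equation}
\begin{pmatrix}0.00224&0.0137\\0.0137&0.431\end{pmatrix}\le
\begin{pmatrix}0.00524&0.0004\\0.0004&0.559\end{pmatrix},
\end{equation}
which holds with a margin well above the rounding error. Hence $N_0=1/\eta\approx1$ is admissible. The region is then known exactly for $Q+E>0.35$, and to within $\Delta<6\times10^{-4}$ elsewhere.

\section{Discussion}
\label{sec:discussion}

The closest earlier results are the low-noise quantum capacity theorems of \cite{Mele,Pir26,Zhuang}. The converses in \cite{Pir26,Zhuang} show that the relative entropy to a thermal reference is no larger at the environment than at the receiver. This bounds the coherent information by a function of the input energy. In a trade-off code, the energy of $\rho_x$ does not tell us how many photons serve the quantum part of the code, so we need an inequality from which the energy cancels. By \eqref{eq:DE} and \eqref{eq:DY}, the cancellation occurs only at the constant $r(N)$. This is the smallest constant possible, since displacements attain it.

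We reach this constant in two steps. Appendix~\ref{app:coarse} proves a comparison with a non-optimal constant. Appendix~\ref{app:loc} then gradually reveals a noisy copy of the receiver's heterodyne outcome. During this process the two relative entropies decrease in a ratio of at most $r(N)$. At the end, the conditional channel has such a weak idler that the non-optimal constant suffices.

Several ingredients are borrowed. The gradual conditioning is Eldan's stochastic localization \cite{Eldan}, used in the manner of Chen and Eldan \cite{CE22}. Identity \eqref{eq:DE} is the environment's part of the cross-entropy identity in \cite[Lemma~1]{Pir26}. The comparison of a weighted quadratic form of the environment with a classical Gaussian norm, followed by a change of exponents, has a close counterpart in \cite[Lemmas~2 and~4]{Pir26}. The ranges of validity differ: Theorem~1 of \cite{Pir26} tolerates much more noise at small gain but requires $\kappa<2$, whereas Proposition~\ref{prop:adm} applies at every gain.

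\section{Conclusion}
\label{sec:conclusion}

We have extended the triple trade-off capacity theorem from quantum-limited amplifiers to thermal amplifiers at low noise. The region is exact outside a part that shrinks with the noise, and it is known to within $O(N_B^2\ln(1/N_B))$ in that part.

We have not determined the exact boundary there. A natural question is whether it is given by the convex hull of $\mathcal G$. The constant in \eqref{eq:delta} is not optimized, and high noise remains open. We have also not treated the trade-off between public communication, private communication, and secret key, for which a non-degradable channel requires an additional optimization over mixed states.

\appendix

\section{Gaussian identities}
\label{app:gauss}

In the appendices, $\xi,\mu>0$ and $V>1$ are arbitrary, and $\eta=1/(1+\xi)$. We write $\CN(m,t)$ for the circular Gaussian law on $\mathbb C^n$ with mean $m$ and variance $t$ per complex coordinate. The plane wave $\chi_\zeta(y)=e^{2i\Re\bar\zeta\cdot y}$ has mean $e^{-t|\zeta|^2}$ under $\CN(0,t)$. We abbreviate $\rho_E=(\N^c)^{\otimes n}(\rho)$.

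\subsection{Joint state of $Y$ and the environment}

The isometry of the quantum-limited amplifier is
$(1+\mu)^{-1/2}e^{\sqrt{\mu/(1+\mu)}\,\hat b^\dagger\hat j^\dagger}(1+\mu)^{-\hat b^\dagger\hat b/2}\ket0_j$.
Contracting it with $\bra{\sqrt{1+\mu}\,y}$ shows that $Y$ is the heterodyne outcome of the amplifier's input, and that the idler is left in the coherent state $\ket{\sqrt\mu\,\bar y}$. The joint state of $Y$ and the environment therefore has density
\begin{equation}
K_y\rho K_y^\dagger\otimes\ket{\sqrt\mu\,\bar y}\bra{\sqrt\mu\,\bar y},\qquad
K_y\,e^{\alpha\cdot\hat a^\dagger}\ket0=\pi^{-n/2}e^{-|y|^2/2+\sqrt\eta\,\bar y\cdot\alpha}\,e^{\sqrt{1-\eta}\,\alpha\cdot\hat l^\dagger}\ket0 .\label{eq:cq}
\end{equation}

For $\theta=(\theta_1,\theta_2)\in\mathbb C^n\oplus\mathbb C^n$, let
$W(\theta)=\exp[i(\bar\theta_1\cdot\hat l+\bar\theta_2\cdot\hat j^\dagger+\mathrm{h.c.})]$
and $u^T\theta=\sqrt\xi\,\theta_1+\sqrt\mu\,\theta_2$. All $2\times2$ matrices act on the two blocks of $\theta$. With $\Lambda=\diag(\frac12,\mu+\frac12)-uu^T$, every input satisfies
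\begin{equation}
\E[\chi_\zeta(Y)W(\theta)]=\E[\chi_{\zeta+u^T\theta}(Y)]\,
\exp\big(2\sqrt\xi\Re\bar\zeta\cdot\theta_1-\theta^\dagger\Lambda\theta\big),\label{eq:char}
\end{equation}
where $\E$ denotes expectation in the state \eqref{eq:cq}. Indeed, for a coherent input $\ket\alpha$ both sides equal
$\chi_{\zeta+u^T\theta}(\sqrt\eta\,\alpha)\exp(-|\zeta+\sqrt\mu\,\theta_2|^2-|\theta|^2/2)$,
and a bounded operator is determined by its coherent-state expectations.

Set $\zeta=0$ in \eqref{eq:char}. The vector $(\hat l,\hat j^\dagger)$ then has mean $u\,\E Y$. Its symmetrized second-moment matrix, summed over the $n$ uses, is $\E|Y|^2\,uu^T+n\Lambda$.

\subsection{Relative entropies to a thermal reference}

Let $\sigma$ be the state of the environment for a thermal product input. Per use, its covariance matrix is $\Sigma=Vuu^T+\Lambda=P+I/2$. It is a two-mode squeezed thermal state, so there is a real matrix $S$ with $S\diag(1,-1)S^T=\diag(1,-1)$ and
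\begin{equation}
P+\diag(t,1-t)=S\diag(n_1+t,\,n_2+1-t)S^T,\qquad 0\le t\le1.\label{eq:will}
\end{equation}
Both $n_i$ are positive because $P>0$. Up to a constant, $-\ln\sigma$ is the symmetrized quadratic form in $(\hat l,\hat j^\dagger)$ with matrix
\begin{equation}
\Theta=S^{-T}\diag\big(g'(n_1),g'(n_2)\big)S^{-1}=\int_0^1[P+\diag(t,1-t)]^{-1}dt .
\end{equation}

Displace the thermal input so that its outcome $Y$ has mean $m$. Let $D_E$ and $D_Y$ be the relative entropies between the outputs of $\rho$ and of this reference, at the environment and at $Y$. With $r=Vu^T\Theta u$, the second moments found above give
\begin{align}
D_E&=nh_E(N)-H(\rho_E)+\frac rV\big(\E|Y-m|^2-nV\big),\label{eq:DE}\\
D_Y&=n\ln V-nw(\rho)+\frac1V\big(\E|Y-m|^2-nV\big).\label{eq:DY}
\end{align}
Since $D_E$ is minimal at the reference, differentiating \eqref{eq:DE} along thermal inputs shows that $r=dh_E/d\ln V=r(N)$. We will use two further consequences.

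First, inequality \eqref{eq:E} is equivalent to $D_E\le rD_Y$, for any one value of $m$. Second, moving $m$ from $\E Y$ to $\E Y+m'$ increases $D_Y$ by $|m'|^2/V$ and increases $D_E$ by $r$ times that amount. We call this the \emph{displacement rule}.

The Sherman--Morrison formula gives
\begin{equation}
r=\int_0^1\frac{V\,dt}{V-1+d_t},\qquad \frac1{d_t}=\frac\xi t+\frac{\mu}{\mu+1-t}.\label{eq:r}
\end{equation}
Dropping $\xi/t$ and using Jensen's inequality, we obtain
\begin{equation}
r\ge\int_0^1\frac{\mu V\,dt}{\mu V+1-t}\ge\frac{2\mu V}{2\mu V+1}.\label{eq:rlow}
\end{equation}

\subsection{Conditioning on a noisy copy of $Y$}

\begin{lemma}\label{lem:tilt}
Let $\gamma>0$ and $y_0\in\mathbb C^n$. Multiply \eqref{eq:cq} by $e^{-\gamma|y-y_0|^2}$, normalize, and change variables to $y'=\sqrt{1+\gamma}\,(y-y_0)$. Up to a displacement of the environment that does not depend on $\rho$, the result is again of the form \eqref{eq:cq}, with parameters $(\xi_\gamma,\mu_\gamma)$ and a finite-energy input. Displaced thermal inputs with parameter $V$ become displaced thermal inputs with parameter $V_\gamma$.

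Moreover, the slope $r_\gamma$ for the parameters $(\xi_\gamma,\mu_\gamma,V_\gamma)$ is a convex function of $\gamma\ge0$.
\end{lemma}

\begin{proof}
By displacement covariance we may take $y_0=0$. Let $\ell^2=1-\eta+\eta/(1+\gamma)\le1$, and let $K'_y$ be the operator in \eqref{eq:cq} for the transmissivity $\eta/[(1+\gamma)\ell^2]=1/(1+\xi_\gamma)$. Acting on $e^{\alpha\cdot\hat a^\dagger}\ket0$ shows that
\begin{equation}
e^{-\gamma|y|^2/2}K_y=K'_{y'}\,\ell^{\hat n},
\end{equation}
where $\hat n$ is the total photon number. Also $\sqrt\mu\,y=\sqrt{\mu_\gamma}\,y'$. The new input is thus proportional to $\ell^{\hat n}\rho\,\ell^{\hat n}$. This map preserves finite energy and the class of displaced thermal states. For such a state, $y'$ has variance $(1+\gamma)/(1/V+\gamma)=V_\gamma$.

For the last claim, put $p=1-1/V$, $q=(\sqrt\xi\,p,\sqrt\mu)^T$, and $v_\gamma=(\sqrt\xi\,(1+\gamma),\sqrt\mu)^T$. The matrix $P$ for the new parameters is $qq^T/(1/V+\gamma)+\diag(\xi p,0)$. Hence
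\begin{equation}
r_\gamma=\int_0^1v_\gamma^T\big[qq^T+(1/V+\gamma)\diag(\xi p+t,1-t)\big]^{-1}v_\gamma\,dt .
\end{equation}
The vector and the matrix are affine in $\gamma$, and $(v,A)\mapsto v^TA^{-1}v$ is jointly convex for $A>0$.
\end{proof}

\section{A comparison with a non-optimal constant}
\label{app:coarse}

Let $\Phi_t$ denote convolution with $\CN(0,t)$. We use the Gaussian hypercontractivity theorems of Nelson \cite{Nelson} and Borell \cite{Borell} in the following form. Let $\varphi>0$, let $\alpha,\beta,a>0$ and $b\ne0$, and suppose that $c=(b\alpha+a\beta)/(\alpha+\beta)$ is positive. Then, pointwise,
\begin{equation}
\Big(\Phi_\alpha\big[(\Phi_\beta\varphi^a)^{b/a}\big]\Big)^{1/b}
\ \begin{cases}\le(\Phi_{\alpha+\beta}\varphi^c)^{1/c}&\text{if }b\ge a,\\
\ge(\Phi_{\alpha+\beta}\varphi^c)^{1/c}&\text{if }b\le a.\end{cases}\label{eq:hyper}
\end{equation}
These are the usual statements for the function $\varphi^a$, with exponents $c/a$ and $b/a$ and squared correlation $\alpha/(\alpha+\beta)$.

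\begin{lemma}\label{lem:coarse}
Suppose that $T\ge4s>0$ and that $M=(V+T)uu^T+\diag(\xi/s,0)$ satisfies $M\le\Gamma(\xi,\mu,V)$. Then for every $n$, every input, and every $m$,
\begin{equation}
D_E\le\frac{2V}{2V+T-2s}\,D_Y .\label{eq:coarse}
\end{equation}
\end{lemma}

\begin{proof}
By displacement covariance we take $m=0$. Let $G,G'\sim\CN(0,1)$ be independent of each other and of everything else, and put $Y'=Y+\sqrt s\,G$.

\emph{Step 1: a classical representation.}
Consider a finite combination of Weyl operators
\begin{equation}
F=\sum_\theta c_\theta\,e^{\theta^\dagger\Sigma\theta}\,W(\theta)
\end{equation}
that is positive and has a bounded inverse. Associate with it the bounded function
\begin{equation}
f(y,z)=\sum_\theta c_\theta\,e^{\theta^\dagger M\theta}\,\chi_{u^T\theta}(y)\,\chi_{-\sqrt{\xi/s}\,\theta_1}(z).
\end{equation}
For every bounded measurable $\psi$,
\begin{equation}
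\E[\psi(Y')F]=\E\big[\psi(Y+\sqrt s\,G)\,f(Y+\sqrt T\,G',G)\big].\label{eq:rep}
\end{equation}
To check this, take a single term with $c_\theta=1$ and $\psi=\chi_\zeta$. By \eqref{eq:char}, both sides equal
\begin{equation}
\E[\chi_{\zeta+u^T\theta}(Y)]\exp\big(-s|\zeta|^2+2\sqrt\xi\Re\bar\zeta\cdot\theta_1+V|u^T\theta|^2\big).
\end{equation}
Each side of \eqref{eq:rep} integrates $\psi$ against a finite complex measure, and such a measure is determined by its Fourier transform.

\emph{Step 2: a norm bound.}
For independent $y\sim\CN(0,V+T)$ and $z\sim\CN(0,1)$,
\begin{equation}
\E|f(y,z)|^2=\sum_{\theta,\theta'}\bar c_\theta c_{\theta'}\,e^{2\Re\theta^\dagger M\theta'}.
\end{equation}
For a one-mode thermal state $\tau$ with occupation $\nu$ and one-mode Weyl operators, the characteristic function of the two-mode squeezed purification gives
\begin{equation}
\Tr[\tau^{1/2}W(\theta)^\dagger\tau^{1/2}W(\theta')]
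=e^{-(\nu+\frac12)(|\theta|^2+|\theta'|^2)+2\sqrt{\nu(\nu+1)}\Re\bar\theta\theta'}.
\end{equation}
By \eqref{eq:will} and the congruence invariance of the geometric mean \cite{Bhatia}, we have
$\Gamma=S\diag\big(\sqrt{n_1(n_1+1)},\sqrt{n_2(n_2+1)}\big)S^T$. Passing to normal modes therefore gives
\begin{equation}
\Tr[\sigma^{1/2}F\sigma^{1/2}F]=\sum_{\theta,\theta'}\bar c_\theta c_{\theta'}\,e^{2\Re\theta^\dagger\Gamma\theta'}.
\end{equation}
Since $0\le M\le\Gamma$, the Schur product theorem orders these two sums term by term in the exponential series. With the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\E|f(y,z)|^2\le\Tr[\sigma^{1/2}F\sigma^{1/2}F]\le\Tr[\sigma F^2].\label{eq:norm}
\end{equation}

\emph{Step 3: choice of the test function.}
For $\epsilon>0$, let $\varphi(y)=\epsilon+(\E|f(y,G)|^2)^{1/2}$. Define
\begin{equation}
a=\frac{T+2s}{T-s},\qquad b=\frac{2V+T-2s}{V+s},\qquad v=(\Phi_{T-s}\varphi^a)^{1/a}.
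\end{equation}
The assumption $T\ge4s$ gives $a\le2\le b$. The function $v$ is bounded above and away from zero. Apply \eqref{eq:hyper} with $\beta=T-s$, first with $\alpha=s$ and outer exponent $-2$, and then with $\alpha=V+s$ and outer exponent $b$. The resulting values of $c$ are $1$ and $2$, so
\begin{align}
(\Phi_sv^{-2})^{-1/2}&\ge\Phi_T\varphi,\label{eq:h1}\\
\big(\Phi_{V+s}v^b(0)\big)^{1/b}&\le\big(\Phi_{V+T}\varphi^2(0)\big)^{1/2}\le\epsilon+(\Tr[\sigma F^2])^{1/2}.\label{eq:h2}
\end{align}
The last step uses \eqref{eq:norm}.

Insert $\psi=1/v$ in \eqref{eq:rep}. The Cauchy--Schwarz inequality in the variable $G$, followed by \eqref{eq:h1}, gives
\begin{equation}
\E[F/v(Y')]\le\E\big[(\Phi_sv^{-2})^{1/2}(Y)\,\Phi_T\varphi(Y)\big]\le1 .
\end{equation}
The operator $F$ commutes with the classical variable $Y'$. Jensen's inequality therefore gives $\Tr[\rho_E\ln F]\le\E\ln v(Y')$. The variational formula for the classical relative entropy gives
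\begin{equation}
b\,\E\ln v(Y')\le D\big(Y'\,\|\,\CN(0,V+s)\big)+\ln\Phi_{V+s}v^b(0).
\end{equation}
The relative entropy on the right is at most $VD_Y/(V+s)$. This is the decay along the Ornstein--Uhlenbeck flow that follows from the Gaussian logarithmic Sobolev inequality \cite{Gross}. Using \eqref{eq:h2} and letting $\epsilon\to0$, we find
\begin{equation}
\Tr[\rho_E\ln F^2]-\ln\Tr[\sigma F^2]\le\frac{2V}{2V+T-2s}\,D_Y .\label{eq:meas}
\end{equation}

\emph{Step 4: from measurements to relative entropy.}
Finite combinations of Weyl operators form a strongly dense $*$-algebra. By Kaplansky's density theorem, every bounded positive $F$ with bounded inverse is a strong limit of such combinations with the same spectral bounds. Hence \eqref{eq:meas} holds for all such $F$. Letting $F^2$ approach a likelihood ratio shows that the right side of \eqref{eq:meas} bounds the classical relative entropy of every finite projective measurement on $\rho_E$ and $\sigma$.

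Apply this to $\rho^{\otimes k}$, for which $D_Y$ is multiplied by $k$. On a finite-dimensional algebra, projective measurements on $k$ copies attain the relative entropy per copy as $k\to\infty$ \cite{HP91}. Thus \eqref{eq:coarse} holds for the restrictions of $\rho_E$ and $\sigma$ to any finite-dimensional subalgebra. The supremum of these restricted relative entropies is $D_E$ \cite{OP}.
\end{proof}

\section{Proof of Theorem~\ref{thm:moe}}
\label{app:loc}

\subsection{Proof of \eqref{eq:E}}

Let $(\gamma_0,s,T)$ witness the admissibility of $N$, and write $r=r(N)$. Lemma~\ref{lem:coarse} applies to the parameters $(\xi_{\gamma_0},\mu_{\gamma_0},V_{\gamma_0})$. Since $T-2s\ge V_{\gamma_0}/(\mu V)$, its constant satisfies
\begin{equation}
\frac{2V_{\gamma_0}}{2V_{\gamma_0}+T-2s}\le\frac{2\mu V}{2\mu V+1}\le r ,\label{eq:cr}
\end{equation}
where we used \eqref{eq:rlow}. Applying that lemma to a displaced thermal input gives $r_{\gamma_0}\le r$, by the displacement rule. Since $r_\gamma$ is convex and equals $r$ at $\gamma=0$,
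\begin{equation}
r_\gamma\le r\qquad\text{for }0\le\gamma\le\gamma_0 .\label{eq:rg}
\end{equation}

Let $B_\gamma$ be an independent complex Brownian motion with $B_\gamma\sim\CN(0,\gamma)$, and put $Z_\gamma=\gamma Y+B_\gamma$. Conditioning on the path up to time $\gamma$ multiplies \eqref{eq:cq} by a weight proportional to $e^{-\gamma|y-Z_\gamma/\gamma|^2}$. The conditional state thus depends only on $Z_\gamma$, and Lemma~\ref{lem:tilt} describes it. Write $m_\gamma=\E[Y|Z_\gamma]$ and $\mmse(\gamma)=\E|Y-m_\gamma|^2$.

For each value of $Z_\gamma$, take as reference the displaced thermal input whose conditional mean of $Y$, given that same value, is $m_\gamma$. It exists because a reference with mean $m$ has conditional mean $(m/V+Z_\gamma)/(1/V+\gamma)$. Let $\mathcal D_E(\gamma)$ and $\mathcal D_Y(\gamma)$ be the relative entropies between the true and reference conditional states, at the environment and at $Y$, averaged over the true law of $Z_\gamma$. At $\gamma=0$ they equal $D_E$ and $D_Y$ with $m=\E Y$. At the final time, Lemmas~\ref{lem:tilt} and~\ref{lem:coarse} and \eqref{eq:cr} give
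\begin{equation}
\mathcal D_E(\gamma_0)\le r\,\mathcal D_Y(\gamma_0).\label{eq:end}
\end{equation}

Consider a step from $\gamma$ to $\gamma'=\gamma+\epsilon\le\gamma_0$, and keep the reference chosen at time $\gamma$. Let $d$ be the average relative entropy between the true and reference laws of $Z_{\gamma'}$ given $Z_\gamma$. After conditioning on $Z_{\gamma'}$, this reference has some mean $\hat m$, which need not equal $m_{\gamma'}$. Put
\begin{equation}
U=(1/V+\gamma')\,\E|m_{\gamma'}-\hat m|^2 .
\end{equation}
We apply the chain rule to the pair $(Z_{\gamma'},Y)$ and to the pair formed by $Z_{\gamma'}$ and the environment. The displacement rule for the parameters at time $\gamma'$ then gives
\begin{align}
\mathcal D_Y(\gamma)&=d+\mathcal D_Y(\gamma')+U,\label{eq:stepY}\\
\mathcal D_E(\gamma)&\le d+\mathcal D_E(\gamma')+r_{\gamma'}U.\label{eq:stepE}
\end{align}
The first line is an equality because both models generate $Z_{\gamma'}$ from $Y$ and $Z_\gamma$ by the same kernel. The second line uses data processing to discard $Z_{\gamma'}$. All terms are finite, by \eqref{eq:DE}, \eqref{eq:DY}, and finite energy. Since $d\ge0$, \eqref{eq:rg} yields
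\begin{equation}
\mathcal D_E(\gamma)-r\mathcal D_Y(\gamma)\le\mathcal D_E(\gamma')-r\mathcal D_Y(\gamma')+d .\label{eq:step}
\end{equation}

It remains to bound $d$. The variable $(Z_{\gamma'}-Z_\gamma-\epsilon m_\gamma)/\sqrt\epsilon$ equals $\sqrt\epsilon\,(Y-m_\gamma)$ plus independent $\CN(0,1)$ noise. Under the reference its law is $\CN(0,1+\epsilon v)$, where $v=(1/V+\gamma)^{-1}\le V$. Subtracting the entropy from the cross entropy, we get
\begin{equation}
d=n\ln(1+\epsilon v)+\frac{\epsilon\,[\mmse(\gamma)-nv]}{1+\epsilon v}-I(Y;Z_{\gamma'}|Z_\gamma).
\end{equation}
By \cite{GSV05}, the mutual information equals $\int_\gamma^{\gamma'}\mmse(t)\,dt$, which is at least $\epsilon\mmse(\gamma')$. Using $\ln(1+x)-x/(1+x)\le x^2$, we find
\begin{equation}
d\le n\epsilon^2V^2+\epsilon\,[\mmse(\gamma)-\mmse(\gamma')].
\end{equation}
Now sum \eqref{eq:step} over a partition of $[0,\gamma_0]$ into steps of length $\epsilon$, and use \eqref{eq:end}:
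\begin{equation}
D_E-rD_Y\le\epsilon\,\big[n\gamma_0V^2+\mmse(0)\big].
\end{equation}
Letting $\epsilon\to0$ gives $D_E\le rD_Y$, which is \eqref{eq:E}.

\subsection{Proof of \eqref{eq:J}}

By \eqref{eq:cq}, the loss modes and the idlers are in a separable state. Hence $H(\rho_E)\ge H(\rho_J)$, where $\rho_J$ is the state of the idlers. Let $\rho'$ be the state after the loss stage. Then $Y$ is its heterodyne outcome, and $\rho_J$ is its idler output.

Fix $V>1$. Feed $\rho'$ into the channel with the same $\mu$ and a new parameter $\xi'$, and let $\xi'\to0$. By Proposition~\ref{prop:adm}(b), inequality \eqref{eq:E} applies at this $V$ for all small $\xi'$. The entropy of the new loss modes tends to zero. The entropy of the new idlers tends to $H(\rho_J)$, because entropy is continuous on sets of bounded energy. Adding independent noise does not lower the differential entropy, so the new value of $w$ is at least $w(\rho)-\ln(1+\xi')$. Finally, $h_E\to g(\mu V)$, and $r\to\mu Vg'(\mu V)$ by dominated convergence in \eqref{eq:r}. Subadditivity now gives
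\begin{equation}
\frac1nH(\rho_J)\ge g(\mu V)+\mu Vg'(\mu V)\,[w(\rho)-\ln V].
\end{equation}
Letting $V\to e^{w(\rho)}$ proves \eqref{eq:J}.

\section{Proof of Proposition~\ref{prop:adm}}
\label{app:adm}

We use that the geometric mean is monotone and satisfies $(A+X)\#(B+X)\ge A\#B+X$ for $X\ge0$ \cite{Bhatia}.

(a) Keep $(\gamma,s,T)$ fixed and increase $V$. The ratio $V_\gamma/V=(1+\gamma)/(1+\gamma V)$ decreases, so the condition on $T$ persists. The parameter $V_\gamma$ increases, say by $c$. The left side of \eqref{eq:adm} then grows by $c\,u_\gamma u_\gamma^T$. So do both arguments of the geometric mean, and hence the right side grows by at least as much.

(b) At $N=N_0$ we have $1-1/V=\delta$. Choose
\begin{equation}
1+\gamma=4\mu L^2\ge16,\qquad s=\frac L{12},\qquad T=\frac{V_\gamma}\mu+4s .
\end{equation}
The condition on $T$ holds. The number $p_\gamma=1-1/V_\gamma=\delta/(1+\gamma)$ is at most $1/16$. Hence $V_\gamma\le16/15$ and
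\begin{equation}
V_\gamma+T=LV_\gamma+\frac L3\le\frac{7L}5 .
\end{equation}
The matrix $P$ for the new parameters has diagonal $V_\gamma(\xi\delta,\mu_\gamma)$ and correlation coefficient $\sqrt{p_\gamma}$. It is therefore at least
\begin{equation}
(1-\sqrt{p_\gamma})\,V_\gamma\diag(\xi\delta,\mu_\gamma)=\frac{\diag(\xi\delta,\mu_\gamma)}{1+\sqrt{p_\gamma}}\ge\frac45\diag(\xi\delta,\mu_\gamma).
\end{equation}
We have $\sqrt{\delta/\xi}=18\mu L(2L^2+3)$, $\sqrt{\mu_\gamma}=1/(2L)$, and $\sqrt{4/5}>8/9$. Monotonicity of the geometric mean gives
\begin{equation}
\Gamma(\xi_\gamma,\mu_\gamma,V_\gamma)\ge\frac89\diag\big(\sqrt{\xi\delta},\sqrt{\mu_\gamma}\big)
=\diag\Big(8L\xi_\gamma+\frac{\xi_\gamma}s,\ \frac{16L}9\mu_\gamma\Big).
\end{equation}
For $A>0$, the inequality $c\,uu^T\le A$ is equivalent to $c\,u^TA^{-1}u\le1$. Thus \eqref{eq:adm} follows from
\begin{equation}
\frac{7L}5\Big(\frac1{8L}+\frac9{16L}\Big)=\frac{77}{80}<1 .
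\end{equation}

(c) Put $y=V-1=\eta N$, so that $y<\xi/(1+\xi)$. Differentiating \eqref{eq:r} gives
\begin{equation}
\frac{dr}{dV}=\int_0^1\frac{d_t-1}{(y+d_t)^2}\,dt .
\end{equation}
The integrand never exceeds $1/4$. For $t\le\xi y$ we have $d_t\le t/\xi\le y$, so this interval contributes at most $-\xi(1-y)/(4y)<-1/4$. Hence $dr/dV<0$, and $h_E$ is strictly concave in $\ln V$ near $N$. Thermal inputs with nearby photon numbers then violate \eqref{eq:E}.

\end{document}
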